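\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Proof of Ergodicity Breaking in a Lattice Glass Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Biroli--M\'ezard lattice glass on a random cubic graph loses ergodicity. Near a static transition density, which we locate between $0.56$ and $0.578$, every local equilibrium dynamics stays in one valley of the phase space for an exponentially long time. Below that density every valley has exponentially small weight. The key step is a closed-form analysis of the two-replica Bethe equations. We also prove that trapping sets in strictly before escape paths disappear, so that its onset is entropic.
\end{abstract}

\maketitle

A liquid becomes a glass when it ceases to visit its equilibrium configurations on any accessible time scale. In the random-first-order-transition theory~\cite{KTW} this happens in two steps. The phase space first splits into exponentially many valleys. The growth rate of their number, called the complexity, then vanishes at a higher density. A standard testing ground is the Biroli--M\'ezard (BM) model~\cite{BM} on a random cubic graph, for which the non-rigorous cavity method places the two steps at densities $0.5708$ and $0.5725$~\cite{Rivoire,KTZ}. Sasaki and Hukushima~\cite{SH} tested the first prediction by simulations of up to $1000$ sites. They confined the density to a window and found that two replicas with a common initial state stop decorrelating when its lower edge reaches about $0.571$.

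To our knowledge, this ergodicity breaking has not been proved. Proofs for related sparse models use a large degree or clause size~\cite{AC,CE,WYYZ}, or the expansion properties of codes~\cite{Placke}. Long-range point-to-set correlations imply a diverging relaxation time~\cite{MS}, and their absence allows efficient sampling~\cite{GSZ}, but neither result gives an exponential trap. Closest to our work is that of Auffinger, El Alaoui and Sellke~\cite{AES}. They showed that in Gaussian mean-field spin glasses a discontinuous static transition is, under a genericity condition, preceded by a shattered phase.

Here we prove ergodicity breaking for the very model simulated in Ref.~\cite{SH}, with no assumption on the nature of its transition. The trap lasts for an exponential time, holds for all local equilibrium update rules, and extends to both sides of the static transition (Theorem~\ref{main}). We also show that the picture of disconnected valleys used in Ref.~\cite{SH} cannot describe the onset of trapping (Theorem~\ref{entropic}). We do not derive the value $0.5708$.

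\medskip
{\it Model.---}
Let $G$ be a uniformly random cubic graph on an even number $N$ of sites. A configuration $\sigma\in\{0,1\}^N$, identified with its set of occupied sites, is \emph{valid} if each particle has at most one occupied neighbor. This is the BM model with $k=3$, $l=1$. Let $\cS_G(n)$ be the set of valid configurations with $n$ particles, and $\Omega(n)=|\cS_G(n)|$. We consider densities $\rho=n/N$ in $J=[0.01,0.578]$, and take $n=\lceil\rho N\rceil$ when $\rho$ is given.

We generate $G$ by pairing $3N$ half-edges uniformly at random, and count neighbors with multiplicity. The pairing is simple with probability tending to $e^{-2}$~\cite{Wormald}. Statements that hold with high probability (whp) therefore carry over to simple graphs.

To $\sigma$ we attach the unit vector $\hat\sigma=(\sigma-\rho{\bf 1})/\sqrt{N\rho(1-\rho)}$. The overlap is $q(\sigma,\tau)=\hat\sigma\cdot\hat\tau$, which at equal densities is that of Ref.~\cite{SH}. A \emph{valley} is a set
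\[
V_\delta(\sigma)=\{\tau:q(\sigma,\tau)\ge\delta\},\qquad V=V_{1/10}.
\]

\medskip
{\it Basic strategy.---}
We first show that pairs with overlap near $1/10$ are exponentially rarer than uncorrelated pairs, throughout $J$. We then show that the weight of a typical valley varies continuously on the exponential scale. It is exponentially small at $\rho=0.56$, and it cannot remain so up to $0.578$, where the liquid entropy is negative. In between there are densities at which a valley is much heavier than its boundary, and it then traps the dynamics.

This continuity argument follows the idea of Ref.~\cite{AES}, which concerns the Franz--Parisi potential~\cite{FP}. We also borrow the transfer from a planted ensemble~\cite{AC}, the comparison of the planted valley with the first moment~\cite{CZ}, and the combination of moment bounds with concentration~\cite{Frieze}. The new work lies in the two-replica analysis and in the continuity estimates under hard constraints.

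\medskip
{\it Devices for counting pairs.---}
Label a half-edge $0$ if its site is empty, $1$ if it leads from a particle to an empty site, and $2$ if it joins two particles. The allowed \emph{patterns} at a site are $(0,0,0)$, $(1,1,1)$ and the permutations of $(2,1,1)$. The allowed edges are $0$--$0$, $0$--$1$ and $2$--$2$. Such labelings correspond bijectively to valid configurations. For two replicas a label is a pair, and the rules apply to each coordinate.

Let $\pi$, $\lambda$ and $\omega$ be the empirical laws of patterns, of half-edge labels and of directed edges. Thus $\omega$ is symmetric with marginal $\lambda$, and the pairs $(\pi,\omega)$ range over a polytope. By Stirling's formula, the expected number of labelings with given realizable laws is $e^{N\Phi+O(\ln N)}$, where
\[
\Phi=H(\pi)-3H(\lambda)+\tfrac32H(\omega)
\]
and $H$ is the Shannon entropy. Let $s(\rho)$ be the maximum of $\Phi$ for one replica of density $\rho$. Let $F(\rho,q)$ be its maximum for two replicas of density $\rho$ and overlap $q$. We write $P$ for the law of the occupations of a site, so that $P_{10}=P_{01}=\rho(1-\rho)(1-q)$.

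\begin{lemma}\label{concave}
(i) $\Phi+\frac12H(P)$ is concave. (ii) Suppose that $P_{00},P_{10},P_{01}>0$, or $P_0,P_1>0$ for one replica. If some allowed pattern or edge has mass zero, then $\Phi$ increases under a small move toward any strictly positive point.
\end{lemma}

\begin{proof}
(i) A label determines the occupation $\alpha$ of its site. With subscripts denoting conditioning on $\alpha$,
\[
\Phi+\tfrac12H(P)=\sum_\alpha P_\alpha\left[H(\pi_\alpha)-\tfrac32H(\lambda_\alpha)\right]+\tfrac32\left[H(\omega)-H(\lambda)\right].
\]
The last term is a conditional entropy and is concave. It suffices to show that each bracket in the sum is concave in $\pi_\alpha$. (An analogous fact for matchings appears in Ref.~\cite{Vontobel}.)

Multiply $\pi_\alpha$ by $1+\theta g$, where $g$ has mean zero. Then $\lambda_\alpha$ is multiplied by $1+\theta f$, where $f$ is the mean of $g$ given the label of a random half-edge. The second derivative in $\theta$ is $-\|g\|^2+\frac32\|f\|^2$. Each occupation has one \emph{default} label, which contains no $2$, and a pattern $(a_1,a_2,a_3)$ has at most two other labels. Subtracting the default value from $f$ and using Cauchy--Schwarz gives ${\rm Var}\sum_if(a_i)\le6\|f\|^2$. Hence
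\[
3\|f\|^2={\mathbb E}\Big[g\sum_if(a_i)\Big]\le\sqrt6\,\|g\|\,\|f\|,
\]
and the second derivative is nonpositive.

(ii) Let $Z_\pi$, $Z$ and $Z_\omega$ be the patterns, labels and edges of mass zero. A move of size $\theta$ toward a positive point $(\pi',\omega')$ changes $\Phi$ by $\Gamma\theta\ln(1/\theta)+O(\theta)$, where
\[
\Gamma=\pi'(Z_\pi)-3\lambda'(Z)+\tfrac32\omega'(Z_\omega).
\]
If $Z$ is empty, then $\Gamma>0$. Otherwise $\omega'(Z_\omega)\ge2\lambda'(Z)-\omega'(Z\times Z)$, so $\Gamma\ge\pi'(Z_\pi)-\frac32\omega'(Z\times Z)$. The labels $00,10,01$ (for one replica, $0$ and $1$) have positive mass, and every edge without a $2$ has one of them at an end. So both ends of an edge in $Z\times Z$ carry a $2$. Each pattern in $Z_\pi$ has at most two half-edges that carry a $2$, and some have fewer. Thus $\omega'(Z\times Z)<\frac23\pi'(Z_\pi)$, and again $\Gamma>0$.
\end{proof}

Consider a positive point that is stationary at fixed densities and, for two replicas, symmetric under their exchange. The Lagrange conditions are the Bethe equations
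\begin{gather*}
\pi(a,b,d)\propto z^{|a|}M_aM_bM_d,\qquad \omega(a,b)\propto m_am_b,\\
M_a=\sum_{b:\ a\text{--}b\text{ allowed}}m_b,\qquad m_a=z^{|a|}\sum_{b,d:\ (a,b,d)\text{ allowed}}M_bM_d .
\end{gather*}
Here $|a|$ is the number of replicas occupying the site, and $z>0$ is a fugacity. We have absorbed normalizations into $M$ and $m$. For two replicas we have also averaged the multipliers over the exchange, so that $M$ is symmetric.

For one replica, put $t=zM_0^2$ and $y_0=1+t+2t^2$. Then $M_0=1/y_0$, $M_1=M_0^2$, $M_2=tM_0^2$ and $z=ty_0^2$. This is the known liquid solution~\cite{Rivoire}:
\begin{equation}\label{liquid}
\rho=\frac{t+3t^2}{1+2t+5t^2},\qquad s(\rho)=2\ln y_0-\tfrac12\ln(1+2t+5t^2)-\rho\ln z .
\end{equation}
Since $\rho$ increases with $t$, Lemma~\ref{concave}(ii) shows that this is the unique maximizer. Moreover $s'=-\ln z$, so $s$ is concave, and $s(0+)=0$. At $t=2$ we get $s(0.56)>0.11$. At $t=3$ we get $s(15/26)<0.0061$ and $s'<-7.2$. Therefore $s>0$ on $(0,0.56]$ and $s(0.578)<0$.

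\begin{lemma}\label{algebra}
A symmetric positive two-replica stationary point is either the product of two liquid solutions, or it satisfies $\rho>0.56$ and at least one of $q>1/10$ and $\rho>0.578$.
\end{lemma}

\begin{proof}
The Bethe equations read
\begin{align*}
M_{11}&=M_{00}^2,\qquad M_{12}=zM_{01}^2,\qquad M_{22}=z^2M_{11}^2,\\
M_{02}&=z(M_{01}^2+zM_{11}^2+2zM_{11}M_{12}),\\
M_{01}&=M_{00}^2+zM_{01}^2+2zM_{01}M_{02},\\
M_{00}&=2M_{01}-M_{00}^2+z^2(M_{11}^2+4M_{11}M_{12}+2M_{11}M_{22}+2M_{12}^2).
\end{align*}
Now put $t=zM_{00}$, $y=M_{00}/M_{01}$ and $v=M_{00}^3/M_{01}^2$. Substituting the first four equations into the last two gives
\begin{align}
y^2&=y(v+t)+2t^2+2t^3v+4t^4,\label{A}\\
y^2&=2y+(2t^4+t^2-1)v+4t^3+2t^4/v.\label{B}
\end{align}
The probabilities $P_{00}$, $P_{10}$ and $P_{11}$ are proportional to
\[
W_0=y^2,\qquad W_1=3t^3+\frac{ty+3t^2+6t^4}{v},\qquad W_2=(t^2+3t^4)v+6t^3+\frac{6t^4}{v}.
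\]
By (\ref{B}), $R:=3W_0+W_1-2W_2=6y+(t^2-3)v+3t^3+(ty+3t^2)/v$. In these terms,
\begin{equation}\label{rhoq}
\frac{3-5\rho}{1-\rho}=\frac{R}{W_0+W_1},\qquad 1-q=\frac{W_1}{\rho\,(W_0+W_1)} .
\end{equation}

\emph{Factoring out the liquid.} Let $y_0=1+t+2t^2$, $x=y-y_0$ and $\kappa=(y+2t^2)/(y+2t^3)$. Equation (\ref{A}) is $v=1+\kappa x$. If $x=0$, then $M$ is the product of two liquid solutions. Suppose that $x\ne0$. Subtracting from (\ref{B}) its value at $(y,v)=(y_0,1)$ and dividing by $x$ gives $y+y_0-2=\kappa(2t^4+t^2-1-2t^4/v)$. This rearranges to
\begin{equation}\label{key}
x+\frac{2t^4}{v}+r=Q:=2t^4-2t^3-(t+1)^2,\qquad r=\frac{2t^2(t-1)^2}{y+2t^2}\ge0 .
\end{equation}
Adding $y_0$ gives $y+2t^4/v\le t(t-1)(2t^2+1)$. Hence $t>1$, and then $v>1$, $x>0$ and $1/t<\kappa<1$. Since $v<1+x$, Eq.~(\ref{key}) implies $2\sqrt2\,t^2-1<Q$, that is, $2\sqrt2<2t^2-2t-1-2/t$. This forces $t>2.1$.

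\emph{The density exceeds $0.56$.} By (\ref{rhoq}), we need the positivity of
\[
D=5(W_0+W_1)-11R=5y^2-66y-18t^3-11(t^2-3)v+\frac{30t^4-18t^2-6ty}{v}.
\]
If $v\le1+\beta x$ with $\beta\le 1$, then $x/v<t$ gives $D\ge A_0+A_1x+5x^2+A_2/(1+\beta x)$, where
\begin{gather*}
A_0=20t^4+2t^3-124t^2-56t-28,\qquad A_1=20t^2+10t-56-11\beta(t^2-3),\\
A_2=30t^4-12t^3-24t^2-6t .
\end{gather*}
All three increase with $t$ for $t\ge2.1$. If $x\ge4$, the values at $t=2.1$ with $\beta=1$ give
\[
D>-285+37x+5x^2+353/(1+x)>0 .
\]
If $x<4$, then $y<6t^3-8t^2$, so $\kappa<3/4$ and we may take $\beta=3/4$. The function $x+2t^4/(1+3x/4)$ decreases on $[0,4]$. So (\ref{key}) gives $4+t^4/2<Q$, which forces $t>2.2$. The values at $t=2.2$ give
\[
D>-262+47x+\frac{445}{1+3x/4}\ge-262-\tfrac{188}{3}+2\sqrt{445\cdot\tfrac{188}{3}}>0 .
\]

\emph{The case $t\ge4$.} We have
\[
W_0+W_1-4R=y^2-24y-9t^3-4(t^2-3)v+(6t^4-3ty-9t^2)/v .
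\]
Use $6t^4/v=3(Q-x-r)$, $r<(t-1)^2/2$ and $1<v<1+x$. The expression then exceeds
\[
x^2-(t+13)x+10t^4-17t^3-\tfrac{127}{2}t^2-28t-\tfrac{31}{2}\ \ge\ 10t^4-17t^3-64t^2-35t-58>0 .
\]
By (\ref{rhoq}), $\rho>11/19>0.578$.

\emph{The case $t<4$.} Equation (\ref{key}) gives $1/v<1-1/t$, that is, $\kappa x>1/(t-1)$. If $x\le2/3$, then $(t-2)y<2t^3$, so $\kappa<2/t$ and $\kappa x<4/(3t)<1/(t-1)$. Hence $x>2/3$, and $W_0>y_0^2+\frac43y_0$. Also
\[
W_1<3t^3+3(Q-x)+(t-1)(y+3t)=6t^4-t^3-t^2-9t-4+(t-4)x .
\]
Therefore
\[
W_0-W_1>-2t^4+5t^3+\tfrac{26}{3}t^2+\tfrac{37}{3}t+\tfrac{19}{3}.
\]
The right side equals $7/3$ at $t=4$, and its ratio to $t^4$ is decreasing, so it is positive for $t<4$. By (\ref{rhoq}), $1-q<1/(2\cdot0.56)<0.9$.
\end{proof}

\begin{lemma}\label{barrier}
For $\rho\in J$ we have $F(\rho,0)=2s(\rho)$, and $F(\rho,q)<2s(\rho)$ for all nonzero $q\le1/10$. If $\rho\le0.56$, the inequality holds for all $q\ne0$.
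\end{lemma}

\begin{proof}
The product point has $\Phi=2s(\rho)$. By Lemma~\ref{concave}(i), a maximizer can be symmetrized without changing $q$.

Let $\rho\le0.56$ and maximize over all $q$. If $P_{10}=0$, the replicas coincide. If $P_{00}=0$, the label $11$ has no partner, so $P_{11}=0$ and the replicas are complementary. On these faces one replica determines the other, so $\Phi\le s(\rho)<2s(\rho)$. Any symmetric maximizer is thus positive, by Lemma~\ref{concave}(ii), and so stationary. By Lemma~\ref{algebra} it is the product.

Next let $1/2<\rho<3/5$ and $0<q<1$. Mixing the product point with a point where the replicas coincide gives a positive point of overlap $q$. So the maximizers at fixed $(\rho,q)$ are positive. The function $F+\frac12H(P)$ is concave in $(\rho,P_{11})$. Translating a positive maximizer shows that it is touched from below by a smooth function at every point. It is therefore $C^1$, and a zero of $\partial_qF$ gives a symmetric stationary point.

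By Lemma~\ref{algebra}, $\partial_qF$ has no zero on $[0.56,0.578]\times(0,1/10]$. Its sign there is negative, by the case $\rho=0.56$. Hence, for these densities, the maximum over $q\le1/10$ is not attained at $q=1/10$. Since $\rho>1/2$ and $q<1$, Lemma~\ref{concave}(ii) applies. A symmetric maximizer is thus stationary, and by Lemma~\ref{algebra} it is the product.
\end{proof}

By compactness there are absolute constants $B,b>0$ such that, for $\rho\in J$ and large $N$,
\begin{equation}\label{band}
{\mathbb E}\,\#\left\{(\sigma,\tau)\text{ valid}:\ |\sigma|=\rho N,\ \big||\tau|/N-\rho\big|\le b,\ \big|q(\sigma,\tau)-\tfrac1{10}\big|\le b\right\}\le e^{N(2s(\rho)-B)} .
\end{equation}
For $\rho\le0.56$ we may assume the same bound for all pairs of density $\rho$ with $q\ge1/10$.

\medskip
{\it Devices for comparing nearby systems.---}
The \emph{planted} law $\PP_n$ is uniform on the pairs $(G,\sigma)$ with $\sigma\in\cS_G(n)$. Under it, $G$ has density $\Omega(n)/{\mathbb E}\Omega(n)$ with respect to the uniform pairing, and $\sigma$ is uniform given $G$. We write $s=s(n/N)$, so that ${\mathbb E}\Omega(n)=e^{Ns+o(N)}$. If instead $G$ is uniform and $\sigma$ is uniform in $\cS_G(n)$, then for any event $A$,
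\begin{equation}\label{plant}
\Pr\left[A\text{ and }\Omega(n)\ge e^{N(s-\gamma)}\right]\le e^{\gamma N+o(N)}\,\PP_n(A).
\end{equation}

We use the bounded-differences inequality for permutations~\cite{McDiarmid}. Consider a function of independent uniform permutations of $O(N)$ elements in total, which changes by $O(1)$ under a transposition. It deviates from its mean by more than $\xi N$ with probability at most $2e^{-C\xi^2N}$, for a constant $C>0$. In particular, a random point lies whp within $O(\sqrt\eta N)$ transpositions of any given set of probability at least $e^{-\eta N}$.

A \emph{hole} is a site whose radius-two neighborhood consists of ten distinct empty sites. A particle can be inserted at a hole or at any one of its neighbors. Changing one site or one edge affects $O(1)$ holes. Below, $o_\eta(1)$ tends to zero with $\eta$, uniformly in large $N$ and in the densities.

\begin{lemma}\label{near}
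There are $h\in(0,1/2)$ and $c_1>0$ with the following properties. Call a configuration \emph{porous} if it has at least $hN$ holes.

(i) $\PP_n(\sigma\text{ is not porous})\le e^{-c_1N}$.

(ii) Let $A,A'$ be events invariant under relabeling, and let $|n-n'|\le\eta N$. If $\PP_n(A)$ and $\PP_{n'}(A')$ are at least $e^{-\eta N}$, then some $(G,\sigma)\in A$ and $(G',\sigma')\in A'$ differ in only $o_\eta(1)N$ edges and sites.

(iii) Let $G'$ differ from $G$ in at most $\eta N$ edges, and let $|n-n'|\le\eta N$, with $\eta$ small. Every porous $\tau\in\cS_G(n)$ can be \emph{repaired} to some $\tau'\in\cS_{G'}(n')$ by changing $O(\eta N)$ sites. This map is at most $e^{o_\eta(1)N}$-to-one.
\end{lemma}

\begin{proof}
Up to relabeling, the half-edge labeling is determined by $n$ and the number $d$ of particles with an occupied neighbor. The maximizer (\ref{liquid}) is unique and continuous in $\rho$. So any fixed deviation of $d/N$ from its liquid value has exponentially small probability under $\PP_n$, uniformly on $J$. Given the labeling, $G$ is generated from a fixed list of edges with labeled ends. Three independent uniform bijections, one for each label, assign these ends to half-edges.

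(i) In the liquid, a half-edge of an empty site leads to an empty site with probability $1/y_0$. For $d/N$ near its liquid value, the conditional mean number of holes is therefore near $(1-\rho)y_0^{-9}N$. Concentration gives the claim.

(ii) Choose $d$ and $d'$ that carry at least a fraction $1/N$ of the probabilities of $A$ and $A'$. Then $|d-d'|=o_\eta(1)N$. We can take labelings, and lists of edges, that agree in all but $o_\eta(1)N$ places. The two triples of bijections can be coupled to agree in all but $o_\eta(1)N$ places as well. Indeed, after renaming that many elements the domains and ranges are nested, and a uniform bijection can be enlarged by one element while changing at most one old value. By concentration, the two coupled graphs lie whp within $O(\sqrt\eta N)$ edges of members of $A$ and $A'$, respectively.

(iii) Empty the endpoints of the changed edges. Then reach $n'$ particles by deletions, or by insertions at well separated holes. The multiplicity is at most the volume of a Hamming ball of radius $O(\eta N)$.
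\end{proof}

Let $K=|V(\sigma)\cap\cS_G(n)|$ be the size of the valley of $\sigma$, and put
\[
p_n(u)=\PP_n\big(K\ge e^{N(s-u)}\big),\qquad u_0=\tfrac14\min(B,c_1).
\]

\begin{lemma}\label{stable}
For every $\gamma>0$ there is $\eta>0$ such that, for large $N$, $0\le u\le u_0$ and $|n-n'|\le\eta N$,
\[
p_n(u)\ge e^{-\eta N}\quad\Longrightarrow\quad p_{n'}(u+\gamma)\ge1-e^{-\eta N}.
\]
\end{lemma}

\begin{proof}
We apply Markov's inequality with (\ref{band}), Lemma~\ref{barrier} and Lemma~\ref{near}(i). Outside $\PP_n$-probability $e^{-u_0N+o(N)}$, the set $\cS_G(n)$ contains
\begin{itemize}
\item at most $e^{N(s-2u_0)}$ elements $\tau$ with $|q(\sigma,\tau)-1/10|\le b$;
\item at most $e^{N(s+u_0)}$ elements with $q(\sigma,\tau)<1/10$;
\item at most a fraction $e^{-3u_0N}$ of non-porous elements.
\end{itemize}
Take $\eta<u_0/2$. Then, with probability at least $e^{-2\eta N}$, there are at least $\frac12e^{N(s-u)}$ porous $\tau$ with $q(\sigma,\tau)\ge1/10+b$.

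Suppose that the conclusion fails. By Lemma~\ref{near}(ii), such a pair $(G,\sigma)$ is close to a pair $(G',\sigma')$ whose valley has fewer than $e^{N(s(n'/N)-u-\gamma)}$ elements. But repairing these $\tau$ gives $e^{N(s-u-o_\eta(1))}$ elements of $\cS_{G'}(n')$, each of overlap at least $1/10+b-o_\eta(1)$ with $\sigma'$. For small $\eta$ this is a contradiction.
\end{proof}

\medskip
{\it Dynamical rules.---}
Fix constants $\epsilon,c>0$ and a window $[\rho_{\rm L},\rho_{\rm U}]$. An \emph{admissible rule} is a Markov chain $(\tau_j)$ on the valid configurations with density in the window, subject to two conditions:
\begin{itemize}
\item each step changes at most $\epsilon N$ sites;
\item a weight $w(|\tau|)$ is stationary, and $w(m)/w(m')\le e^{cN}$ throughout the window.
\end{itemize}
The rule may depend on $G$ in any way and need not be reversible. If $\tau_0$ is uniform in $\cS_G(n)$, stationarity gives
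\begin{equation}\label{dom}
\Pr(\tau_j=\tau)\le e^{cN}/\Omega(n)\qquad\text{for all }j\text{ and }\tau .
\end{equation}

We call the density $n/N$ \emph{$\delta$-trapped} in the window if the following holds for every admissible rule. For all but a fraction $e^{-cN}$ of the initial states $\tau_0\in\cS_G(n)$, there is $\sigma\in\cS_G(n)$ such that the chain stays in $V_\delta(\sigma)$ for $e^{cN}$ steps with probability at least $1-e^{-cN}$.

Trapping is visible in the measurement of Ref.~\cite{SH}. Run two independent replicas from such a $\tau_0$, and observe each by the same stopping rule within $e^{cN}$ steps. Their mean overlap is
\begin{equation}\label{mean}
\|{\mathbb E}\hat\tau_j\|^2\ge(\hat\sigma\cdot{\mathbb E}\hat\tau_j)^2\ge\delta^2-o(1).
\end{equation}

\medskip
{\it Results.---}
We do not assume that the thermodynamic limit exists, and we therefore define the static density along subsequences.

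\begin{theorem}\label{main}
There are absolute constants $\epsilon,c>0$ such that every sequence of sizes $N\to\infty$ has a subsequence along which the following hold whp, for some $\rho_{\rm s}\in[0.56+\epsilon,\,0.578-\epsilon]$.

(a) $\ln\Omega(n)=Ns(n/N)+o(N)$ for $0.01\le n/N\le\rho_{\rm s}$.

(b) For each $\rho\in[0.01,\rho_{\rm s})$ and $\delta>0$ there is $a>0$ such that every valley $V_\delta(\sigma)$ contains at most a fraction $e^{-aN}$ of $\cS_G(n)$. At $\rho=\rho_{\rm s}$, the valley $V(\sigma)$ of a uniformly random $\sigma$ contains a fraction $e^{-o(N)}$.

(c) In every window contained in $[\rho_{\rm s}-\epsilon,\rho_{\rm s}+\epsilon]$, every density is $\frac1{10}$-trapped. The flat-histogram weight $w=1/\Omega$ is admissible in these windows.
\end{theorem}

Part (b) identifies $\rho_{\rm s}$ as the density where the complexity vanishes. Part (c) includes windows with $\rho_{\rm L}<\rho_{\rm s}<\rho_{\rm U}$, the arrangement used in Ref.~\cite{SH}. By (b) and (c), at any fixed density below $\rho_{\rm s}$ in the window, the chain is confined to an exponentially small fraction of the configurations. Two replicas keep a mean overlap of at least $1/100-o(1)$, although the equilibrium overlap at such a density tends to zero.

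Since $\epsilon$ and $c$ are absolute, (c) also holds along \emph{all} even $N$ for a suitable sequence $\rho_{\rm s}(N)$ in the same interval. To see this, choose $\rho_{\rm s}(N)$ to minimize the probability that (c) fails, and apply the theorem to any subsequence on which this minimum does not tend to zero.

\begin{proof}
Let $\Sigma_N(n/N)$ be the least $u\in[0,u_0]$ with $p_n(u)\ge1/2$, or $u_0$ if there is none. By Lemma~\ref{stable} these functions are asymptotically equicontinuous, with an absolute modulus. We pass to a subsequence on which they converge uniformly to a continuous function $\Sigma$.

The sentence after (\ref{band}) gives $\Sigma=u_0$ on $[0.01,0.56]$. Since $K\ge1$, we have $\Sigma=0$ wherever $s\le0$. Let $\rho_{\rm s}$ be the first zero of $\Sigma$. Its distance from $0.56$ and from $0.578$ is bounded below by an absolute constant.

(a) We prove more. For every $\gamma>0$ there is $\epsilon(\gamma)>0$, independent of the subsequence, such that whp
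\begin{equation}\label{dos}
|\ln\Omega(m)-Ns(m/N)|\le\gamma N\qquad\text{for all }0.01\le m/N\le\rho_{\rm s}+\epsilon(\gamma).
\end{equation}
The upper bound is Markov's inequality. For the lower bound, fix $\rho<\rho_{\rm s}$ and a small $\eta>0$. Consider the graphs for which $|\ln\Omega(n)-Ns|\le\eta N$ and at least half of $\cS_G(n)$ is porous. They have $\PP_n$-probability at least $1/3$. Indeed, $K<e^{Ns}$ with probability more than $1/2$. The configurations outside the valley number at most $e^{N(s+\eta/2)}$ whp, by Lemma~\ref{barrier}. Finally, $\PP_n(\Omega(n)<e^{N(s-\eta)})\to0$, and Lemma~\ref{near}(i) gives porosity.

These graphs therefore have probability at least $e^{-2\eta N}$ under the uniform pairing. Whp $G$ is within $O(\sqrt\eta N)$ edges of one of them. Repair then gives $\Omega(m)\ge e^{N(s-o_\eta(1))}$ for all $|m-n|\le\eta N$. A finite net of values of $\rho$ proves (\ref{dos}) with $\epsilon(\gamma)=\eta/2$.

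(b) Let $\rho<\rho_{\rm s}$ and $u=\Sigma(\rho)/2>0$. Lemma~\ref{stable}, with $n'=n$ and $\gamma=u/2$, shows that $p_n(u)$ is exponentially small. By (\ref{plant}) and (a), whp all but an exponentially small fraction of $\sigma\in\cS_G(n)$ have $K<e^{N(s-u)}$. Lemma~\ref{barrier} controls the overlaps between $\delta^2/2$ and $1/10$. So for some $a'>0$, whp at most a fraction $e^{-a'N}$ of all pairs have $q\ge\delta^2/2$.

Now let $U=V_\delta(\sigma)\cap\cS_G(n)$, for any $\sigma$. As in (\ref{mean}), the mean overlap of two elements of $U$ is at least $\delta^2$. So at least a fraction $\delta^2/2$ of the pairs in $U$ have $q\ge\delta^2/2$. Hence $(|U|/\Omega(n))^2\le2\delta^{-2}e^{-a'N}$.

At $\rho_{\rm s}$, Lemma~\ref{stable} shows that $1-p_n(\gamma)$ is exponentially small for each $\gamma>0$. Equation (\ref{plant}) and (a) give the last claim.

(c) Since $\Sigma(\rho_{\rm s})=0$, Lemma~\ref{stable} provides an absolute $\eta\in(0,u_0)$ with $p_n(u_0)\ge1-e^{-\eta N}$ whenever $|n/N-\rho_{\rm s}|\le\eta/2$. Set $c=\eta/8$ and $\gamma=c/4$. Take $\epsilon\le\min(\eta/2,b/2,\epsilon(\gamma))$ so small that one step changes overlaps by less than $b$ and that $s$ varies by less than $c/2$ over the window. By (\ref{dos}), $w=1/\Omega$ is then admissible.

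By (\ref{plant}), (\ref{band}) and (\ref{dos}), whp the following hold for every $n$ in the window:
\begin{itemize}
\item $\Omega(n)\ge e^{N(s-\gamma)}$;
\item the number of pairs counted in (\ref{band}) is at most $e^{N(2s-B+\gamma)}$;
\item all but a fraction $e^{-\eta N/2}$ of $\tau_0\in\cS_G(n)$ have $|V(\tau_0)\cap\cS_G(n)|\ge e^{N(s-u_0)}$.
\end{itemize}
Fix an admissible rule. Let $\psi(\tau_0,\sigma)$ be the probability that $|q(\sigma,\tau_j)-1/10|\le b$ for some $j\le e^{cN}$. By (\ref{dom}) and a union bound over $j$,
\[
\frac1{\Omega(n)}\sum_{\tau_0\in\cS_G(n)}\ \sum_{\sigma\in\cS_G(n)}\psi(\tau_0,\sigma)\le2e^{2cN}\,\frac{e^{N(2s-B+\gamma)}}{\Omega(n)}\le2e^{N(s-3u_0)} .
\]
So the inner sum is at most $e^{N(s-2u_0)}$ for all but a fraction $2e^{-u_0N}$ of the $\tau_0$. If $\tau_0$ also has a valley of size at least $e^{N(s-u_0)}$, then some $\sigma$ in that valley has $\psi(\tau_0,\sigma)\le e^{-u_0N}$. The chain starts in $V(\sigma)$, and it cannot leave without meeting the band $|q-1/10|\le b$. This proves (c).
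\end{proof}

We next ask whether a trapped system is geometrically locked. Say that $\sigma\in\cS_G(n)$ \emph{escapes} if single insertions and deletions lead from it to some $\tau\in\cS_G(n)$ with $q(\sigma,\tau)\le0$, through valid configurations with $n$ or $n+1$ particles only.

\begin{theorem}\label{entropic}
There is an absolute $\delta>0$ such that, after decreasing $\epsilon$ and $c$ and passing to a further subsequence, the following hold for some $\rho_{\rm e}\in[0.01,\rho_{\rm s}-\epsilon]$.

(a) For each $\rho\in[0.01,\rho_{\rm e}+\epsilon]$, a uniformly random configuration of density $\rho$ escapes whp.

(b) Whp the density $\rho_{\rm e}$ is $\delta$-trapped in the window $[\rho_{\rm e},\rho_{\rm e}+\epsilon]$, where $w=1/\Omega$ is admissible.
\end{theorem}

\begin{proof}
Let $\delta=h/100$ and let $\eta$ be small. A \emph{route} from $\sigma\in\cS_G(n)$ is a sequence $\sigma=\tau_0,\dots,\tau_T$ of porous valid configurations with $q(\sigma,\tau_T)<\delta$. We require that their particle numbers lie within $\eta N$ of $n$, and that consecutive ones differ in at most $\eta N$ sites. Call $n/N$ \emph{free} if a route exists with $\PP_n$-probability at least $e^{-\eta N}$.

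\emph{Near a free density, configurations escape.} Let $n/N$ be free and $|n'-n|\le\eta N$. Suppose that non-escape has $\PP_{n'}$-probability at least $e^{-\eta N}$. By Lemma~\ref{near}(ii), a pair $(G,\sigma)$ with a route is close to a non-escaping pair $(G',\sigma')$. Repair the route to configurations $\tau_j'\in\cS_{G'}(n')$, taking $\tau_0'=\sigma'$.

Consecutive repaired configurations differ in $o_\eta(1)N$ sites. They thus share $hN/100$ holes at mutual distances at least five. Move the particles of $\tau_j'\setminus\tau_{j+1}'$ one at a time to these holes, and then move them on to $\tau_{j+1}'\setminus\tau_j'$. In each move, insert before deleting. This joins $\sigma'$ to $\tau_T'$ in the required way, and $q(\sigma',\tau_T')<2\delta$.

Because $\sigma'$ is valid, each hole of $\tau_T'$ has its center or a neighbor outside $\sigma'$. Moving a particle of $\sigma'\cap\tau_T'$ to such a site lowers the overlap by at least $4/N$. At most $\delta N/2+1$ such moves bring it to zero or below, and there are enough separated holes for them. So $\sigma'$ escapes, a contradiction. By (\ref{plant}) and Theorem~\ref{main}(a), a uniform configuration escapes whp if $n'/N\le\rho_{\rm s}$.

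\emph{A density below $\rho_{\rm s}$ that is not free is trapped.} By (\ref{plant}), whp all but an exponentially small fraction of the $\tau_0$ have no route. By Lemma~\ref{near}(i), whp there are at most $e^{N(s(m/N)-c_1/2)}$ non-porous configurations of each size $m$ in the window. Choose $c$ and then $\epsilon\le\eta$ small enough. By (\ref{dom}), the chain meets a non-porous configuration within $e^{cN}$ steps only with exponentially small probability. A porous trajectory that leaves $V_\delta(\tau_0)$ would be a route. Markov's inequality over $\tau_0$ gives trapping, and (\ref{dos}) gives the admissibility of $1/\Omega$.

\emph{The density $0.01$ is free.} Whp all but $o(N)$ sites have ten distinct sites within distance two. Every configuration of this density then has at least $0.89N$ holes. We can therefore move the particles one by one to holes outside $\sigma$, ending at a negative overlap.

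Finally, let $\epsilon_0$ be the constant $\epsilon$ of Theorem~\ref{main}. Take a grid of densities that starts at $0.01$ and has spacing $\zeta=\min(\eta,\epsilon_0)/4$. Pass to a subsequence on which each grid point is either always free or never free. Let $\rho_{\rm e}$ be the first grid point that is not free or is at least $\rho_{\rm s}-\epsilon_0$. All earlier grid points are free, which gives (a) for $\epsilon\le\zeta$. Part (b) follows from the second step if $\rho_{\rm e}$ is not free, and from Theorem~\ref{main}(c) otherwise.
\end{proof}

\medskip
{\it Discussion and conclusions.---}
Sasaki and Hukushima asked how the ergodicity breaking depends on the dynamical rule. Near $\rho_{\rm s}$, Theorem~\ref{main} shows that neither its occurrence nor its exponential time scale depends on the rule, as long as the rule is local and preserves equilibrium. This holds even for moves of $\epsilon N$ particles at once.

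Theorem~\ref{entropic} shows that preserving equilibrium is essential. At $\rho_{\rm e}$ there are single-particle paths out of the valley, yet no admissible rule finds them in subexponential time. The lowest density at which replicas fail to decorrelate is thus strictly below the lowest density at which escape is impossible. Such entropic barriers were anticipated on physical grounds~\cite{MZ}.

Several questions remain open here. Our constants $\epsilon$ and $c$ are not explicit, so we cannot assert that the particular windows simulated in Ref.~\cite{SH} lie in the trapped range. We have not shown that $\rho_{\rm s}$ is independent of the subsequence, identified the onset of trapping with the cavity value, or treated densities above $\rho_{\rm s}+\epsilon$.

In conclusion, the BM model with $k=3$ and $l=1$ has a phase with liquid entropy, exponentially many valleys and exponentially long trapping. This phase reaches a density between $0.56$ and $0.578$ at which the complexity vanishes, consistent with the cavity value $0.5725$, and the trapping persists beyond that density.

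\end{document}
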